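\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\qed{\ \hfill$\square$\par\smallskip}
\def\bR{{\mathbf{R}}}
\def\bS{{\mathbf{S}}}
\def\bE{{\mathbf{E}}}
\def\bz{{\mathbf{z}}}
\def\by{{\mathbf{y}}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}
\def\ms{{\mathfrak{s}}}
\def\mn{{\mathfrak{n}}}
\def\Opt{\mathrm{Opt}}
\def\Prob{\mathrm{Prob}}
\def\Diag{\mathrm{Diag}}
\def\Fro{\mathrm{Fro}}
\def\half{\tfrac{1}{2}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of Tightness of the Semidefinite Bound\\ on Robust Matrix Norms}
\author{Claude}
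\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the observation matrix of a linear inverse problem is subject to structured norm-bounded uncertainty, the risk of a linear estimate involves the robust norm of an uncertain matrix. Bekri, Juditsky and Nemirovski \cite{BJN} proved that a semidefinite program approximates this norm within an explicit factor. We give a short self-contained proof of their theorem. It uses Lagrange multipliers for two constraints only, explicit solutions to the remaining constraints, and one comparison inequality for Gaussian vectors. The argument also lowers the factor $\frac52\sqrt{\ln(2K)}$ contributed by an ellitope with $K>1$ constraints to $\sqrt{2\ln(2K)}$, and we show that the resulting bound is asymptotically exact. The spectratopic version of the theorem follows in the same way.
\\~\\{\em 2020 Mathematics Subject Classification:} 90C22, 90C17, 62G05
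\\{\em Keywords:} robust norm, structured uncertainty, semidefinite relaxation, ellitopes
\end{abstract}

\section{Introduction}
Suppose that a signal $x$ from a known convex compact set $\cX\subset\bR^n$ is observed through
\begin{equation}\label{obs}
\omega=(A+D)x+\xi\in\bR^m,
\end{equation}
where $A$ is a given matrix, $\xi$ is random noise, and the perturbation $D$ is only known to lie in a set $\cA$. If $Bx$ is estimated by $H^T\omega$, the error is the sum of the bias $(H^TA-B)x$, the noise term $H^T\xi$, and the term $H^TDx$. The worst-case size of the last term is a {\em robust norm}, that is, the largest operator norm in a family of matrices. Computing it is NP-hard in general, so the choice of $H$ has to rely on a tractable upper bound, and one wants to know how conservative this bound is.

Two lines of work bear on this question.
\begin{itemize}
\item {\sl Matrix cube theorems.} Ben-Tal and Nemirovski \cite{BTN} extended Nesterov's $\pi/2$ theorem \cite{Nes} to matrix inequalities with interval uncertainty. Full perturbation blocks are treated in \cite{BTNR,RO}, and the constant of \cite{BTN} is computed and shown to be sharp in \cite{HKMS}. For robust norms, these results cover the Euclidean case.
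\item {\sl Quadratic maximization over ellitopes.} Semidefinite relaxation loses at most a logarithmic factor on intersections of concentric ellipsoids \cite{NRT} and, more generally, on ellitopes and spectratopes \cite{JN}.
\end{itemize}
Juditsky, Kotsalis and Nemirovski \cite{JKN} joined the two lines for box uncertainty. The theorem for general structured norm-bounded uncertainty is due to Bekri, Juditsky and Nemirovski. It is the statement designated as the main result in \cite{BJN}: Proposition C.1 there, specialized to linear estimates in Proposition 3.1. This theorem is our subject; we do not discuss the polyhedral estimates also studied in \cite{BJN}.

The only earlier proof known to us is that of \cite{BJN}. It puts the semidefinite program in conic form, derives the complete dual, parameterizes the dual matrices by contractions, and bounds the dual objective by nuclear and Frobenius norms. It then applies three Gaussian lemmas. One is quoted from \cite{BTN}, one from \cite{JKN}, and one, on products of norms of correlated Gaussian vectors, rests on an integral estimate from \cite{BTNR}.

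\paragraph{Our contributions} are the following.
\begin{itemize}
\item[A.] Section \ref{sec:main} contains a complete proof of the theorem. We keep from \cite{BTN,JKN,BJN} the idea of using multipliers as covariances of Gaussian vectors, and simplify the argument in two ways.
\begin{itemize}
\item The dual problem is never formed. Only two constraints couple the perturbation blocks. Once these have multipliers, it suffices to exhibit a feasible point for each block separately, and its cost is bounded directly by a Gaussian mean.
\item None of the three lemmas is imported. One application of Jensen's inequality (Lemma \ref{lem}) yields both the constant $\pi/2$ and the logarithmic factor. No estimate for correlated vectors is needed, and for scalar blocks we use only the definition of the constant in the theorem.
\end{itemize}
\item[B.] Section \ref{sec:ext}, on which the proof does not depend, derives the consequences for linear estimates and the spectratopic version of the theorem. It also shows that our tightness factor, which is $25/8$ times smaller than that of \cite{BJN} when both ellitopes have more than one constraint, is asymptotically exact.
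\end{itemize}

\paragraph{Notation and assumptions.} $\bS^d$ is the space of symmetric $d\times d$ matrices, $\|\cdot\|_{2,2}$ is the spectral norm, and $\phi_\cS(\mu)=\max_{\varsigma\in\cS}\mu^T\varsigma$. The norm with unit ball $\cZ$ is denoted $\|\cdot\|_\cZ$. All Gaussian vectors have zero mean, and $g_1,g_2,...$ stand for independent $\cN(0,1)$ variables. As in \cite{BTN,BJN}, the function $\vartheta$ is defined by $\vartheta(0)=0$ and
\begin{equation}\label{theta}
\frac1{\vartheta(k)}=\min\left\{\bE\Big|{\sum}_{i=1}^k\alpha_ig_i^2\Big|:\ \alpha\in\bR^k,\ \|\alpha\|_1=1\right\},\quad k\geq1.
\end{equation}
We put
\[
c_\kappa=\max[\vartheta(2\kappa),\pi/2],\qquad
\gamma(J)=\begin{cases}1,&J=1,\\ \sqrt{2\ln(2J)},&J>1.\end{cases}
\]

\section{Robust norm under structured norm-bounded uncertainty}\label{sec:main}
\subsection{Situation and goal}
An uncertain $m\times n$ matrix with {\em scalar blocks} $A_s\in\bR^{m\times n}$ and {\em full blocks} $L_t\in\bR^{p_t\times m}$, $R_t\in\bR^{q_t\times n}$ is the set
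\begin{equation}\label{cA}
\cA=\left\{{\sum}_{s\leq S}\delta_sA_s+{\sum}_{t\leq T}L_t^T\Delta_tR_t:\ |\delta_s|\leq1,\ \|\Delta_t\|_{2,2}\leq1\right\}.
\end{equation}
Let $\cX=P\cY\subset\bR^n$ and $\cB_*=Q\cZ\subset\bR^m$ be {\em ellitopes}, that is, linear images of sets
\begin{equation}\label{ell}
\begin{aligned}
\cY&=\{y\in\bR^N:\ \exists\tau\in\cT:\ y^TT_ky\leq\tau_k,\ k\leq K\},\\
\cZ&=\{z\in\bR^M:\ \exists\varsigma\in\cS:\ z^TS_\ell z\leq\varsigma_\ell,\ \ell\leq L\}.
\end{aligned}
\end{equation}
Here $T_k\succeq0$, $S_\ell\succeq0$, $\sum_kT_k\succ0$ and $\sum_\ell S_\ell\succ0$. The sets $\cT\subset\bR^K_+$ and $\cS\subset\bR^L_+$ are convex and compact, have nonempty interiors, and are monotone: together with a vector, they contain all smaller nonnegative vectors. With $\cB$ the polar of $\cB_*$, the quantity to be bounded is
\[
\|\cA\|_{\cX,\cB}=\max\left\{u^TDx:\ D\in\cA,\ u\in\cB_*,\ x\in\cX\right\}.
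\]

\subsection{Main result}
\begin{theorem}\label{main} {\rm (cf. \cite[Proposition C.1]{BJN})} Let $\kappa\geq0$ be an integer such that all $A_s$ have rank at most $\kappa$. Let $\Opt$ be the infimum of $\half[\phi_\cS(\mu)+\phi_\cT(\upsilon)]$ over vectors $\mu,\upsilon,\lambda\geq0$ and symmetric matrices $U_s,V_s,U^t,V^t$ satisfying
\begin{subequations}\label{sdp}
\begin{align}
&\left[\begin{array}{c|c}U_s&-Q^TA_sP\\\hline-P^TA_s^TQ&V_s\end{array}\right]\succeq0,\quad s\leq S,\label{sdp.a}\\
&\left[\begin{array}{c|c}U^t&-Q^TL_t^T\\\hline-L_tQ&\lambda_tI_{p_t}\end{array}\right]\succeq0,\quad V^t\succeq\lambda_tP^TR_t^TR_tP,\quad t\leq T,\label{sdp.b}\\
&U:=\sum_sU_s+\sum_tU^t\preceq\sum_\ell\mu_\ell S_\ell,\qquad V:=\sum_sV_s+\sum_tV^t\preceq\sum_k\upsilon_kT_k.\label{sdp.c}
\end{align}
\end{subequations}
This problem is strictly feasible, and
\begin{equation}\label{bound}
\|\cA\|_{\cX,\cB}\leq\Opt\leq\gamma(K)\gamma(L)\,c_\kappa\,\|\cA\|_{\cX,\cB}.
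\end{equation}
The infimum is attained provided that there is no $t$ with $R_tP=0$ and $L_tQ\neq0$.
\end{theorem}

\paragraph{Remarks.} The bound of \cite{BJN} is (\ref{bound}) with the larger number $\frac52\sqrt{\ln(2J)}$ in place of $\gamma(J)$ for $J>1$.

The proviso on attainment is missing in \cite{BJN}, and it cannot be dropped. Take $\cY=\cZ=[-1,1]$, $P=Q=1$, and a single block $L_1=1$, $R_1=0$. Then $\Opt=0$, whereas every feasible point has $U^1\geq1/\lambda_1>0$. The proviso costs nothing, because blocks with $R_tP=0$ do not affect the robust norm and can be deleted.

\subsection{Preliminaries: norms of Gaussian vectors}
\begin{lemma}\label{lem}
{\rm (i)} Every Gaussian vector $w$ satisfies $\big(\bE\|w\|_2^2\big)^{1/2}\leq\sqrt{\pi/2}\;\bE\|w\|_2$.
\par\noindent
{\rm (ii)} If $w_1,...,w_J$ are Gaussian vectors with $\bE\|w_j\|_2^2\leq1$, then $\bE\max_j\|w_j\|_2\leq\gamma(J)$.
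\end{lemma}
{\bf Proof.} Let $\sigma^2=\bE\|w\|_2^2$. Diagonalizing the covariance shows that $\|w\|_2^2$ is distributed as a convex combination of the variables $\sigma^2g_i^2$. Hence, for every continuous convex $\psi$ on $\bR_+$,\footnote{For the square root, this reduction to dimension one already occurs in the proof of \cite[Lemma C.2]{BJN}. The passage from exponential moments to maxima used below is classical, see \cite[Section 2.5]{BLM}.}
\begin{equation}\label{jensen}
\bE\,\psi(\|w\|_2^2)\leq\bE\,\psi(\sigma^2g_1^2).
\end{equation}
The choice $\psi(r)=-\sqrt r$ gives (i), since $\bE|g_1|=\sqrt{2/\pi}$. The function $\psi(r)=\cosh(\beta\sqrt r)$ is a power series in $r$ with nonnegative coefficients, so it is convex too, and it gives $\bE\cosh(\beta\|w\|_2)\leq e^{\beta^2\sigma^2/2}$. Thus, for $\beta>0$,
\[
\exp\Big(\beta\,\bE\max_j\|w_j\|_2\Big)\leq\bE\max_je^{\beta\|w_j\|_2}\leq2{\sum}_j\bE\cosh(\beta\|w_j\|_2)\leq2Je^{\beta^2/2}.
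\]
With $\beta=\sqrt{2\ln(2J)}$ this is (ii) for $J>1$. For $J=1$, (ii) is the Cauchy--Schwarz inequality.\qed

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Replacing $A_s,L_t,R_t$ with $Q^TA_sP,L_tQ,R_tP$ does not increase ranks, so we may assume that $P$ and $Q$ are identity matrices. Maximization over $\delta_s$ and $\Delta_t$ gives
\begin{equation}\label{f}
\|\cA\|_{\cX,\cB}=\max_{z\in\cZ,\,y\in\cY}f(z,y),\qquad f(z,y)={\sum}_s|z^TA_sy|+{\sum}_t\|L_tz\|_2\|R_ty\|_2.
\end{equation}
Let $\cM$ be the convex set of the pairs of sums $(U,V)$ arising from solutions to (\ref{sdp.a}) and (\ref{sdp.b}). All terms of these sums are positive semidefinite.

\paragraph{1$^o$. The easy claims.} Evaluate the quadratic form in (\ref{sdp.a}) at $[z;\pm y]$, and that in (\ref{sdp.b}) at $[z;v]$, where $v$ has length $\|R_ty\|_2$ and is aligned with $L_tz$. We get
\begin{equation}\label{major}
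2|z^TA_sy|\leq z^TU_sz+y^TV_sy,\qquad 2\|L_tz\|_2\|R_ty\|_2\leq z^TU^tz+y^TV^ty.
\end{equation}
Summing and using (\ref{sdp.c}), we obtain $2f\leq\phi_\cS(\mu)+\phi_\cT(\upsilon)$ on $\cZ\times\cY$. This is the left inequality in (\ref{bound}).

For strict feasibility, take $\lambda_t=1$, let the matrix variables be large multiples of the identity, and then take all $\mu_\ell,\upsilon_k$ large. For attainment, note that $\cS$ and $\cT$ contain positive vectors. A bound on the objective therefore bounds $\mu$ and $\upsilon$, hence the matrix variables, hence every $\lambda_t$ with $R_t\neq0$. When $R_t=0$ and $L_t=0$ we may fix $\lambda_t=0$. Attainment follows by compactness.

\paragraph{2$^o$. Two multipliers.} Regard the problem as a convex program over $\mu,\upsilon\geq0$ and $(U,V)\in\cM$ with the two constraints (\ref{sdp.c}). It is strictly feasible and has a finite value. By the Lagrange multiplier theorem \cite[Section 8.3, Theorem 1]{Lue}, the value of such a program is the infimum of its Lagrangian for suitable multipliers. That is, there are $Z,Y\succeq0$ such that, with $\bar\varsigma_\ell=\Tr(ZS_\ell)$ and $\bar\tau_k=\Tr(YT_k)$,
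\begin{equation}\label{lagr}
2\,\Opt\leq\Tr(ZU)+\Tr(YV)+[\phi_\cS(\mu)-\mu^T\bar\varsigma]+[\phi_\cT(\upsilon)-\upsilon^T\bar\tau]
\end{equation}
for all $\mu,\upsilon\geq0$ and $(U,V)\in\cM$. The brackets are positively homogeneous and bounded below, so they are nonnegative. For any $\mu\in\bR^L$ with positive part $\mu_+$ we then have $\mu^T\bar\varsigma\leq\mu_+^T\bar\varsigma\leq\phi_\cS(\mu_+)=\phi_\cS(\mu)$, where the equality holds because $\cS$ is monotone. Thus $\bar\varsigma\in\cS$, and likewise $\bar\tau\in\cT$.

Fix $\epsilon\in(0,1)$. Since $\cS$ and $\cT$ are convex and contain positive vectors, they contain vectors $\varsigma>(1-\epsilon)\bar\varsigma$ and $\tau>(1-\epsilon)\bar\tau$ (entrywise). For a small enough $\delta>0$, independent vectors $\bz\sim\cN(0,(1-\epsilon)Z+\delta I)$ and $\by\sim\cN(0,(1-\epsilon)Y+\delta I)$ therefore satisfy
\begin{equation}\label{moments}
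\bE\,\bz^TS_\ell\bz\leq\varsigma_\ell,\ \ \ell\leq L,\qquad\bE\,\by^TT_k\by\leq\tau_k,\ \ k\leq K.
\end{equation}
Setting $\mu=0$, $\upsilon=0$ in (\ref{lagr}), we also have
\begin{equation}\label{cost}
2(1-\epsilon)\Opt\leq\inf_{(U,V)\in\cM}\bE\{\bz^TU\bz+\by^TV\by\}.
\end{equation}

\paragraph{3$^o$. One block at a time.} Call the expectation in (\ref{cost}) the {\em cost} of $(U,V)$. It is additive over the blocks, and the variables of different blocks can be chosen separately.

For a full block and any $\lambda_t>0$, the matrices $U^t=\lambda_t^{-1}L_t^TL_t$ and $V^t=\lambda_tR_t^TR_t$ satisfy (\ref{sdp.b}). By Lemma \ref{lem}(i) and the independence of $\bz$ and $\by$, the infimum of their cost over $\lambda_t$ is
\begin{equation}\label{full}
2\big(\bE\|L_t\bz\|_2^2\big)^{1/2}\big(\bE\|R_t\by\|_2^2\big)^{1/2}\leq\pi\,\bE\{\|L_t\bz\|_2\|R_t\by\|_2\}.
\end{equation}

For a scalar block, take the singular value decomposition of the form $z^TA_sy$ in coordinates in which $\bz$ and $\by$ are standard Gaussian. In the original coordinates it reads $A_s=\sum_{i\leq r}\sigma_ia_ib_i^T$, where $r\leq\kappa$, $\sigma_i>0$, and the $2r$ variables $a_i^T\bz$, $b_i^T\by$ are independent $\cN(0,1)$. Put $U_s=\sum_i\sigma_ia_ia_i^T$ and $V_s=\sum_i\sigma_ib_ib_i^T$. The matrix in (\ref{sdp.a}) is then $\sum_i\sigma_i[a_i;-b_i][a_i;-b_i]^T\succeq0$. The variables $g_i^\pm=(a_i^T\bz\pm b_i^T\by)/\sqrt2$ are again independent $\cN(0,1)$, so by the definition (\ref{theta}) the cost of $(U_s,V_s)$ is
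\begin{equation}\label{scalar}
2{\sum}_i\sigma_i\leq2\vartheta(2\kappa)\,\bE\Big|{\sum}_i\frac{\sigma_i}2\big[(g_i^+)^2-(g_i^-)^2\big]\Big|=2\vartheta(2\kappa)\,\bE|\bz^TA_s\by|.
\end{equation}

\paragraph{4$^o$. Conclusion.} Substitute (\ref{full}) and (\ref{scalar}) into (\ref{cost}). Since $f$ is positively homogeneous in each argument, (\ref{f}) and independence give
\[
(1-\epsilon)\Opt\leq c_\kappa\,\bE f(\bz,\by)\leq c_\kappa\,\|\cA\|_{\cX,\cB}\;\bE\|\bz\|_\cZ\;\bE\|\by\|_\cY.
\]
As $\varsigma\in\cS$, we have $\|\bz\|_\cZ\leq\max_\ell\|\varsigma_\ell^{-1/2}S_\ell^{1/2}\bz\|_2$. Hence $\bE\|\bz\|_\cZ\leq\gamma(L)$ by (\ref{moments}) and Lemma \ref{lem}(ii), and likewise $\bE\|\by\|_\cY\leq\gamma(K)$. Letting $\epsilon\to0$ proves the right inequality in (\ref{bound}).\qed

\section{Consequences and extensions}\label{sec:ext}
The statements of this section are proved in the appendix.

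\subsection{Bounding the risk of a linear estimate}
Return to (\ref{obs}), and assume that $\bE e^{h^T\xi}\leq e^{\sigma^2\|h\|_2^2/2}$ for all $h$. Errors are measured in the norm $\|u\|=\max_{j\leq J}\|W_ju\|_2$. The $\epsilon$-risk of the estimate $H^T\omega$ is the least $\rho$ such that $\Prob\{\|H^T\omega-Bx\|>\rho\}\leq\epsilon$ for all $x\in\cX$ and, when $D$ is deterministic, all $D\in\cA$.

We apply Theorem \ref{main} with the unit Euclidean ball as $\cB_*$, so that $L=1$. Let $\Opt_j(H)$ be the value of $\Opt$ for the uncertain matrix $\{W_jH^TD:D\in\cA\}$, and let $\mn(C)$ be its value for a single scalar block $C$. Put $\chi(\delta)=1+\sqrt{2\ln(1/\delta)}$ and
\[
\overline\ms(H)=\max_j\Opt_j(H),\quad v(H)=\sigma\max_j\|W_jH^T\|_\Fro,\quad b(H)=\max_j\mn\big(W_j[B-H^TA]\big).
\]

\begin{corollary}\label{cor}
{\rm (i) (cf. \cite[Proposition 3.1]{BJN})} The function $\overline\ms$ is convex, and the quantity $\ms(H)=\max_{x\in\cX,D\in\cA}\|H^TDx\|$ satisfies
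\[
\ms(H)\leq\overline\ms(H)\leq\gamma(K)\,c_\kappa\,\ms(H).
\]
The $\epsilon$-risk of $H^T\omega$ is at most $\chi(\epsilon/J)v(H)+\overline\ms(H)+b(H)$.
\par\noindent
{\rm (ii) (\cite[Proposition 2.1]{BJN})} Suppose instead that $D=\sum_s\eta_sA_s$ is random, with $\bE e^{h^T\eta}\leq e^{\|h\|_2^2/2}$ for all $h$. Then the $\epsilon$-risk of $H^T\omega$ is at most
\[
\chi\Big(\frac{\epsilon}{2J}\Big)\Big[v(H)+\max_j\mn\big([W_jH^TA_1;...;W_jH^TA_S]\big)\Big]+b(H).
\]
\end{corollary}

\subsection{Spectratopic version of Theorem \ref{main}}
Replace (\ref{ell}) with
\[
\cY=\{y:\exists\tau\in\cT:T_k^2[y]\preceq\tau_kI_{f_k},\,k\leq K\},\quad
\cZ=\{z:\exists\varsigma\in\cS:S_\ell^2[z]\preceq\varsigma_\ell I_{d_\ell},\,\ell\leq L\},
\]
where $T_k[y]\in\bS^{f_k}$ and $S_\ell[z]\in\bS^{d_\ell}$ are linear in their arguments and both sets are bounded. In problem (\ref{sdp}) the variables $\mu_\ell$ give way to positive semidefinite matrices $M_\ell\in\bS^{d_\ell}$. The objective is evaluated at $\mu_\ell=\Tr M_\ell$, and $\sum_\ell\mu_\ell S_\ell$ in (\ref{sdp.c}) is replaced with the matrix of the quadratic form $z\mapsto\sum_\ell\Tr(M_\ell S_\ell^2[z])$. The variables $\upsilon_k$ are treated in the same way.

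\begin{proposition}\label{spec} {\rm (cf. \cite[Proposition C.2]{BJN})} With these changes, Theorem \ref{main} holds with $\gamma(K)\gamma(L)$ replaced by $2\sqrt{\ln(2\sum_kf_k)\,\ln(2\sum_\ell d_\ell)}$.
\end{proposition}
The corresponding factor in \cite{BJN} is four times larger.

\subsection{Sharpness of the tightness factor}
Logarithmic growth of the factor is known to be unavoidable \cite{NRT,JKN}. In (\ref{bound}) the leading constant is exact as well.
\begin{proposition}\label{sharp}
For every $\kappa\geq0$ and $\epsilon\in(0,1)$ there is $J_0$ with the following property. If each of $K,L$ is either $1$ or at least $J_0$, then some instance of {\rm (\ref{cA}), (\ref{ell})}, with all $A_s$ of rank at most $\kappa$, has
\[
\Opt\geq(1-\epsilon)\gamma(K)\gamma(L)\,c_\kappa\,\|\cA\|_{\cX,\cB}>0.
\]
\end{proposition}

\appendix
\section{Proofs for Section \ref{sec:ext}}
\subsection{Proof of Corollary \ref{cor}}
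\paragraph{1$^o$.} The uncertain matrix $\{W_jH^TD:D\in\cA\}$ has scalar blocks $W_jH^TA_s$, of rank at most $\kappa$, and full blocks $(L_tHW_j^T,R_t)$. Constraints (\ref{sdp}) are jointly linear in $H$ and the variables, so $\Opt_j$ is convex. The two-sided bound in (i) is the maximum over $j$ of (\ref{bound}). By (\ref{bound}) we also have $\|Cx\|_2\leq\mn(C)$ on $\cX$, so the bias has norm at most $b(H)$.

\paragraph{2$^o$.} Let $\bE e^{h^T\zeta}\leq e^{\|h\|_2^2/2}$ for all $h$, let $\|C\|_\Fro=1$, and put $r=\chi(\delta)$, $\beta=1-r^{-2}$. We linearize the square by an independent standard Gaussian vector $g$, as in \cite[Appendix A.1]{BJN}, and apply (\ref{jensen}):
\[
\bE e^{\beta\|C\zeta\|_2^2/2}=\bE e^{\sqrt\beta\,g^TC\zeta}\leq\bE e^{\beta\|C^Tg\|_2^2/2}\leq\bE e^{\beta g_1^2/2}=r\leq e^{r-1}.
\]
Markov's inequality gives $\Prob\{\|C\zeta\|_2>r\}\leq e^{-(r-1)^2/2}=\delta$. By scaling, $\Prob\{\|C\zeta\|_2>\chi(\delta)\|C\|_\Fro\}\leq\delta$ for every $C$.

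For (i), apply this to the $J$ vectors $W_jH^T\xi$. For (ii), apply it also to the $J$ vectors $W_jH^TDx=C_j\eta$, where $C_j=W_jH^T[A_1x,...,A_Sx]$ has Frobenius norm $\|[W_jH^TA_1;...;W_jH^TA_S]x\|_2$. The union bound and the triangle inequality give both risk bounds.\qed

\subsection{Proof of Proposition \ref{spec}}
We follow Section \ref{sec:proof}. Step 1$^o$ carries over, because $S_\ell^2[z]\preceq\varsigma_\ell I$ implies $\Tr(M_\ell S_\ell^2[z])\leq\varsigma_\ell\Tr M_\ell$, and the form $\sum_\ell\Tr S_\ell^2[z]$ is positive definite. Step 3$^o$ is unchanged.

In step 2$^o$, let $S_\ell^+[Z]$ be the mean of $S_\ell^2[z]$ for $z\sim\cN(0,Z)$; it is linear in $Z$. The term $\mu^T\bar\varsigma$ of the Lagrangian becomes $\sum_\ell\Tr(M_\ell S_\ell^+[Z])$. Restrict $M_\ell$ to the matrices $\mu_\ell e_\ell e_\ell^T$, where $e_\ell$ is a unit leading eigenvector of $S_\ell^+[Z]$, and do the same on the side of $\cY$. This gives (\ref{lagr}) with $\bar\varsigma_\ell=\|S_\ell^+[Z]\|_{2,2}$ and the analogous $\bar\tau_k$. The rest of the step yields (\ref{cost}), with (\ref{moments}) replaced by $\bE S_\ell^2[\bz]\preceq\varsigma_\ell I$ and $\bE T_k^2[\by]\preceq\tau_kI$.

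In step 4$^o$ we now have $\|\bz\|_\cZ\leq\|G\|_{2,2}$, where $G=\Diag\{\varsigma_\ell^{-1/2}S_\ell[\bz],\,\ell\leq L\}$ has size $d=\sum_\ell d_\ell$. We can write $G=\sum_ig_iB_i$ with symmetric $B_i$ and $\sum_iB_i^2=\bE G^2\preceq I$. It remains to show that $\bE\|G\|_{2,2}\leq\sqrt{2\ln(2d)}$, the case of $\by$ being identical. This is a standard bound \cite[Theorem 4.6.1]{Tropp}, and we recall its proof by Gaussian integration by parts (cf. \cite{Tropp2}). For $\beta\geq0$, the function $F(\beta)=\bE\Tr e^{\beta G}$ satisfies
\[
F'(\beta)=\beta\sum_i\int_0^1\bE\Tr\big(B_ie^{u\beta G}B_ie^{(1-u)\beta G}\big)\,du\leq\beta\sum_i\bE\Tr\big(B_i^2e^{\beta G}\big)\leq\beta F(\beta).
\]
The first inequality follows by writing the trace in an eigenbasis of $G$ and using $e^{ua+(1-u)b}\leq ue^a+(1-u)e^b$. Hence $F(\beta)\leq de^{\beta^2/2}$. As $G$ and $-G$ have the same distribution, $\exp(\beta\,\bE\|G\|_{2,2})\leq2de^{\beta^2/2}$, and we take $\beta=\sqrt{2\ln(2d)}$.\qed

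\subsection{Proof of Proposition \ref{sharp}}
The example combines an intersection of many strips, as in \cite{NRT}, with averaging over rotations, as in \cite{HKMS}. We use \cite[Theorem 1.2]{HKMS}: for $k=2\kappa\geq2$, the minimum in (\ref{theta}) is attained when half of the $\alpha_i$ equal $1/k$ and the others equal $-1/k$. Equivalently,
\begin{equation}\label{hkms}
\bE\Big|{\sum}_{i\leq\kappa}g_ig_{\kappa+i}\Big|=\kappa/\vartheta(2\kappa).
\end{equation}
In particular, $\vartheta(2)=\pi/2$. Since $\vartheta$ is nondecreasing, $c_\kappa=\vartheta(2\kappa)$ for $\kappa\geq1$, and $c_0=c_1$. Let $m_d$ be the mean Euclidean norm of a standard Gaussian vector in $\bR^d$, so that $m_d/\sqrt d\to1$. Fix $\kappa\geq1$ and $\alpha\in(0,1)$ with $\alpha^4>1-\epsilon$.

\paragraph{1$^o$.} We claim that for $J=1$ and for all large $J$ there are $d\geq\kappa$ and positive semidefinite $C_1,...,C_J\in\bS^d$ of unit trace such that
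\begin{equation}\label{radius}
\max_jv^TC_jv\leq1\ \Rightarrow\ \|v\|_2\leq\frac{m_d}{\alpha^2\gamma(J)}.
\end{equation}
For $J=1$ take $C_1=I_d/d$ with $d$ large. For large $J$ put $d=\lceil\ln^2J\rceil$, $r=\alpha\sqrt{2\ln J}$, and $C_j=e_je_j^T$, where the $e_j$ are independent and uniform on the unit sphere. For a fixed unit vector $u$, representing $e_j$ as a normalized Gaussian vector gives
\[
\Prob\Big\{|e_j^Tu|\geq\frac r{\sqrt d}\Big\}\geq\Prob\Big\{g_1^2\geq\frac{r^2d}{d-r^2}\Big\}\,\Prob\Big\{{\sum}_{i=2}^dg_i^2\leq d\Big\}=J^{-\alpha^2+o(1)}\geq J^{-\alpha}.
\]
The sphere has a $d^{-1/2}$-net with at most $(3\sqrt d)^d$ points, and $(3\sqrt d)^d\exp(-J^{1-\alpha})<1$ for large $J$. So for some choice of the $e_j$ we have $\max_j|e_j^Tu|\geq r/\sqrt d$ on the net, and hence $\max_j|e_j^Tu|\geq(r-1)/\sqrt d$ on the sphere. For large $J$ this implies (\ref{radius}).

\paragraph{2$^o$.} Let $S_\ell\in\bS^M$ and $T_k\in\bS^N$ be given by 1$^o$ with $J=L$ and $J=K$, respectively. Take $\cS=[0,1]^L$, $\cT=[0,1]^K$, and identity matrices $P,Q$. Let $O=\sum_{i\leq\kappa}a_ib_i^T$, where $(a_i)$ and $(b_i)$ are independent uniformly distributed orthonormal systems in $\bR^M$ and $\bR^N$. By rotation invariance, $\bE|z^TOy|=\rho\|z\|_2\|y\|_2$ for a constant $\rho$. Averaging over independent standard Gaussian $z,y$ and using (\ref{hkms}), we get $\rho\,m_Mm_N=\kappa/c_\kappa$.

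Take $A_s=O_s/S$, $s\leq S$, with independent copies $O_s$ of $O$, and no full blocks. As $S\to\infty$, the functions $f$ from (\ref{f}) converge almost surely to $\rho\|z\|_2\|y\|_2$. The convergence is uniform on $\cZ\times\cY$, since they share a Lipschitz constant there. By (\ref{radius}),
\[
0<\lim_{S\to\infty}\|\cA\|_{\cX,\cB}\leq\frac{\kappa}{\alpha^4\gamma(K)\gamma(L)c_\kappa}.
\]
On the other hand, applying (\ref{major}) to the $\kappa$ pairs of singular vectors of $A_s$ gives $\Tr U_s+\Tr V_s\geq2\kappa/S$ at every feasible point. Taking traces in (\ref{sdp.c}), we obtain $\phi_\cS(\mu)+\phi_\cT(\upsilon)=\sum_\ell\mu_\ell+\sum_k\upsilon_k\geq2\kappa$. Thus $\Opt\geq\kappa$, and a large $S$ gives the required instance.

For $\kappa=0$, take the instance built for $\kappa=1$ and regard each scalar block $ab^T/S$ as the full block $(a^T,b^T/S)$. The function $f$ and the inequalities (\ref{major}) stay the same, and so does the argument.\qed

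\end{document}
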